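\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb{Z}}

\title{A short proof of Sidorenko's bound on the\\
Tur\'an numbers of complete $4$-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sidorenko proved that the rescaled Tur\'an densities of complete $4$-graphs
satisfy $t_*(4)\le t_*(65,4)<0.706335$. We give a short, self-contained proof
using a construction based on repeated halving. It yields the stronger bounds
$t_*(65,4)\le t_*(17,4)<0.7027$ and $t_*(4)\le 539/768<0.7019$.
\end{abstract}

\section{Introduction}

A set of vertices in a $4$-uniform hypergraph (a \emph{$4$-graph}) is
\emph{independent} if it contains no edge. For $k\ge4$, let $T(n,k,4)$ be the
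least number of edges in an $n$-vertex $4$-graph with no independent set of
size $k$. Put
\[
 t(k,4)=\lim_{n\to\infty}\frac{T(n,k,4)}{\binom n4},\qquad
 t_*(k,4)=\frac{(k-1)^3}{24}\,t(k,4),\qquad
 t_*(4)=\lim_{k\to\infty}t_*(k,4).
\]
The first limit exists because, by averaging, the ratio is nondecreasing
in $n$ \cite{KNS}. Taking $q$ disjoint copies of a $4$-graph gives
$T(qn,qa+1,4)\le q\,T(n,a+1,4)$, and so
\begin{equation}\label{eq:copies}
 t_*(qa+1,4)\le t_*(a+1,4).
\end{equation}
As $t(k,4)$ is nonincreasing in $k$, it follows that
$t_*(k,4)\le(1+1/q)^3\,t_*(a+1,4)$ whenever $qa<k\le(q+1)a$. Hence the limit
$t_*(4)$ exists and equals $\inf_k t_*(k,4)$.

\paragraph{Previous results.}
The classical constructions give $t_*(4)\le9/8$ (see \cite{S95}), and Giraud's
bound $t(5,4)\le5/16$ \cite{G} gives $t_*(4)\le5/6$. Sidorenko \cite{S21}
proved
\[
 t_*(4)\le t_*(65,4)<0.706335,
\]
and also $t_*(17,4)\le0.722438$. We know of no later improvement and of no
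other proof. The recent constructions in \cite{GKPW,P} are aimed at
hypergraphs of large uniformity.

\paragraph{What is new.}
We give a simpler proof of Sidorenko's theorem, in the following stronger form.

\begin{theorem}\label{thm:main}
$t_*(4)\le t_*(65,4)\le t_*(17,4)<0.7027$.
\end{theorem}

The proof in \cite[Sections 2, 3 and 7]{S21} defines a $4$-graph on
$\Z_m\oplus\Z_2^6$ with six kinds of edges, and bounds its independent sets by
a long case analysis. It then applies a separate expansion construction, which
uses critical vertex sets and Giraud's $4$-graph. We use one $4$-graph with
two kinds of edges. Its independent sets are bounded by counting the branch
points of binary trees, and its edges are counted by a geometric series.

Some ingredients have precedents. Nested partitions, and edges formed from two
pairs of the same colour, appear in \cite{S21}, with $\Z_2^2$ as the alphabet.
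Rule (B) below is the simplest case of a rule in Sidorenko's expansion, and
resembles Tur\'an's cyclic construction of $3$-graphs. Classifying pairs by
where they split in a binary tree is familiar from the Erd\H{o}s--Hajnal
stepping-up lemma. The new point is to colour whole levels of binary trees, so
that each tree and each colour contributes at most one to the size of an
independent set. The only remaining task is then to balance the colours.

\section{The construction}

Fix integers $m\ge2$ and $N>D\ge1$, and let $n$ be a multiple of $2^D$. The
vertex set is the union of $m$ disjoint \emph{parts} $V_i$, $i\in\Z_m$, each
of size $n$. Halve each part, halve the halves, and so on, $D$ times. For each
$d=0,\dots,D$ this partitions $V_i$ into $2^d$ equal \emph{blocks}. We call
this partition the \emph{layer of depth $d$} of $V_i$. The blocks of depth $D$
are \emph{leaves}. For $x,y$ in the same part, let $B(x,y)$ be the smallest
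block containing both.

Colour the layers with $N$ colours so that \emph{different layers of the same
part have different colours}. Each block takes the colour of its layer. Thus
distinct blocks of the same colour are disjoint. Let $H$ be the $4$-graph
whose edges are the $4$-sets of the following two kinds:
\begin{itemize}
\item[(A)] $\{x,y,x',y'\}$, where $B(x,y)$ and $B(x',y')$ are distinct blocks
of the same colour;
\item[(B)] three vertices of a leaf $L\subseteq V_i$, together with a fourth
vertex of $L\cup V_{i+1}$.
\end{itemize}

\begin{lemma}\label{lem:ind}
Every independent set $S$ of $H$ has at most $m+N$ vertices.
\end{lemma}

\begin{proof}
Call a block \emph{active} if it equals $B(x,y)$ for some distinct
$x,y\in S$. So a leaf is active when it contains at least two vertices of $S$,
and any other block is active when $S$ meets both of its halves. Let $s_i$ be
the number of active blocks in $V_i$. By (A), each colour has at most one
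active block. Hence $\sum_i s_i\le N$, and each part has at most one active
leaf. By (B), that leaf contains at most three vertices of $S$.

Let $a_i\in\{0,1\}$ indicate whether $S$ meets $V_i$, and let
$b_i\in\{0,1\}$ indicate whether some leaf of $V_i$ contains three vertices
of $S$. Go down the layers of $V_i$, counting the blocks that meet $S$. The
count starts at $a_i$ and increases by one each time an active block is
halved. Finally split the leaves into single vertices. The active leaf, if
there is one, increases the count by $1+b_i$. Therefore
\[
 |S\cap V_i|=a_i+s_i+b_i .
\]
By (B), $b_i+a_{i+1}\le1$. Summing over $i\in\Z_m$ gives $|S|\le m+N$.
\end{proof}

Give a layer of depth $d$ the \emph{weight} $2^{-d-1}$ if $d<D$, and $2^{-D}$
if $d=D$. Let $w_c$ be the total weight of the layers of colour $c$.

\begin{lemma}\label{lem:count}
For every colouring as above,
\[
 t_*(m+N+1,4)\le\frac{(m+N)^3}{24\,m^4}
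 \Big(3\sum_c w_c^2-\frac{6m}{7}+\frac{4m}{4^D}\Big).
\]
\end{lemma}

\begin{proof}
For a block $B$ of depth $d$, put $p(B)=\frac12 4^{-d}$ if $d<D$, and
$p(B)=4^{-D}$ if $d=D$. At most $p(B)n^2/2$ two-element sets $\{x,y\}$ satisfy
$B(x,y)=B$. The values $p(B)$ in a layer add up to the weight of that layer,
so those of colour $c$ add up to $w_c$. Also
\[
 \sum_B p(B)^2=m\Big(\frac14\sum_{d=0}^{D-1}8^{-d}+8^{-D}\Big)
 =m\Big(\frac27+\frac57\,8^{-D}\Big).
\]
Summing over unordered pairs of distinct blocks of the same colour, we see
that the number of edges of kind (A) is at most
\[
 \frac{n^4}{4}\sum_{\{B,B'\}}p(B)p(B')
 =\frac{n^4}{8}\Big(\sum_c w_c^2-\sum_B p(B)^2\Big)
 =\frac{n^4}{24}\Big(3\sum_c w_c^2-\frac{6m}7-\frac{15m}{7\cdot8^D}\Big).
\]
The number of edges of kind (B) is
\[
 m2^D\left[\binom{n/2^D}{3}n+\binom{n/2^D}{4}\right]
 \le\frac{n^4}{24}\Big(\frac{4m}{4^D}+\frac{m}{8^D}\Big).
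\]
The two terms involving $8^D$ have negative sum, so Lemma~\ref{lem:ind} gives
\[
 T(mn,m+N+1,4)\le\frac{n^4}{24}
 \Big(3\sum_c w_c^2-\frac{6m}{7}+\frac{4m}{4^D}\Big).
\]
Divide by $\binom{mn}{4}$, let $n\to\infty$, and multiply by $(m+N)^3/24$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $m=9$, $N=7$ and $D=6$. In units of $1/64$, the seven layers of a part
have weights $32,16,8,4,2,1,1$. Each of the nine rows below is a permutation
of these numbers. The column sums are shown at the bottom.
\[
\begin{array}{rrr|rrr|r}
32& 4& 1& 8& 2& 1&16\\
 1&32& 4& 1& 8& 2&16\\
 4& 1&32& 2& 1& 8&16\\ \hline
32& 1& 1&16& 4& 2& 8\\
 1&32& 1& 2&16& 4& 8\\
 1& 1&32& 4& 2&16& 8\\ \hline
 8& 2& 1&32&16& 1& 4\\
 1& 8& 2& 1&32&16& 4\\
 2& 1& 8&16& 1&32& 4\\ \hline\hline
82&82&82&82&82&82&84
\end{array}
\]
Colour the layers of the $i$th part so that the layer of colour $c$ has the
weight shown in row $i$ and column $c$. The two layers of equal weight may be
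taken in either order. Then $\sum_c w_c^2=(6\cdot82^2+84^2)/64^2=47400/4096$,
and Lemma~\ref{lem:count} gives
\[
 t_*(17,4)\le\frac{16^3}{24\cdot9^4}
 \Big(\frac{3\cdot47400+36}{4096}-\frac{54}{7}\Big)
 <\frac{512}{19683}\cdot27.012<0.7027 .
\]
Finally, $t_*(4)\le t_*(65,4)\le t_*(17,4)$, by \eqref{eq:copies} with $a=16$
and $q=4$.
\end{proof}

\section{A slightly better limit, without the table}

This section is not needed for Theorem~\ref{thm:main}. The weights $w_c$ add
up to $m$. If they are nearly equal and $D$ is large, the bound in
Lemma~\ref{lem:count} is close to
$\frac18(1+\beta)^3\big(\frac1\beta-\frac27\big)$, where $\beta=N/m$. On
$(0,1]$ this is least at $\beta=(7-\sqrt7)/6\approx0.726$. We used the nearby
ratio $7/9$ because $9+7$ divides $64$. The ratio $3/4$ does a little better.

\begin{proposition}
$t_*(4)\le539/768<0.7019$.
\end{proposition}

\begin{proof}
Let $q\ge2$, and take $m=4q$, $N=3q$ and $D=q-1$. Label the parts, in any
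order, by the pairs $(j,h)\in\Z_q\times\{1,2,3,4\}$. Use the colour set
$\Z_q\times\{1,2,3\}$, and give the layer of depth $d$ of part $(j,h)$ the
colour
\[
 (j+d,\lceil h/2\rceil)\ \text{ if $d$ is even},\qquad
 (j+d,3)\ \text{ if $d$ is odd}.
\]
Within one part, these colours have different first coordinates. Each colour
is used either on exactly two layers of every even depth, or on exactly four
layers of every odd depth. Since
\[
 2\Big(\frac12+\frac18+\frac1{32}+\cdots\Big)
 =4\Big(\frac14+\frac1{16}+\frac1{64}+\cdots\Big)=\frac43,
\]
we have $w_c\le\frac43+2^{1-D}$ for every $c$, where the last term covers the
extra weight at depth $D$. As $q\to\infty$, Lemma~\ref{lem:count} gives
\[
 t_*(7q+1,4)\le\frac{(7q)^3}{24\,(4q)^4}
 \Big(16q-\frac{24q}{7}+o(q)\Big)=\frac{539}{768}+o(1).\qedhere
\]
\end{proof}

\end{document}
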